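\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsthm, amssymb, tikz}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\def\P{\mathcal{P}}
\def\Q{\mathcal{Q}}
\DeclareMathOperator{\led}{led}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cut}{cut}

\title{A Short Hardness Proof for the\\ Linear Extension Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The linear extension diameter of a finite poset is the largest number of
pairs of elements on whose order two of its linear extensions can disagree.
Brightwell and Massow proved that deciding whether it reaches a given value
is NP-complete.

We give a short proof of their theorem by a reduction from MAX CUT. The
reduction uses no weights and no modules, and it shows that the problem is
NP-complete already for posets of height~2.
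\end{abstract}

\section{Introduction}

Take two linear extensions (LEs for short) of a finite poset~$\P$. A pair of
elements is \emph{reversed} between them if they order it differently, and
their \emph{distance} is the number of reversed pairs. The largest distance
that occurs is the \emph{linear extension diameter} $\led(\P)$, and two LEs
attaining it form a \emph{diametral pair}.

This parameter was introduced by Felsner and Reuter~\cite{felsner-led}.
Felsner and Massow~\cite{felsner-massow} determined it for the Boolean
lattices, and more generally for downset lattices of 2-dimensional posets.
Brightwell and Keller~\cite{brightwell-keller} compared it with the number of
incomparable pairs.

How hard is it to compute $\led(\P)$? Brightwell and
Massow~\cite{brightwell-massow} showed that the decision problem is
NP-complete, while posets of width~3 can be handled in polynomial time. Their
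hardness proof is the only one we know of; it is also the one to which the
survey~\cite{chan-pak} refers. It starts from the balanced independent set
problem in bipartite graphs. Two copies of the graph are joined and then
surrounded by long chains of carefully chosen lengths. A lemma on modules
turns these chains into weights, and the shape of a diametral pair is
determined in three stages, one for each order of magnitude of the weights.

We show that the chains can be left out altogether. For the two joined copies
on their own, the diameter is given by an exact formula
(Lemma~\ref{double}): the obvious upper bound is attained by two LEs that can
be written down in one line. The formula leaves us with a question about a
\emph{single} LE, and one count shows that this question encodes the cuts of
a graph (Lemma~\ref{cuts}). The resulting posets have height~2. We have not
found this restricted form of the theorem in the literature.

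Several ingredients come from earlier work. The joining of two copies is the
preprocessing step of~\cite{brightwell-massow}. Counting reversals within
layers and between layers separately is a standard way of bounding the
diameter; see for example~\cite{brightwell-keller}. The poset in
Lemma~\ref{cuts} is a variant of the bipartite graph used by
Yannakakis~\cite{yannakakis} for chain graph completion. Padding a MAX CUT
instance with isolated vertices, and passing to its non-edges, goes back to
the reduction of Garey, Johnson and Stockmeyer~\cite{gjs} to optimal linear
arrangement. Our contribution is the formula of Lemma~\ref{double} and its
combination with these ideas. The only result we use without proof is the
NP-completeness of MAX CUT.

\section{Complexity of the Diameter}

Call a poset~$\Q$ \emph{two-layered} if its ground set is split into a lower
layer~$A$ and an upper layer~$B$ so that all its strict relations are of the
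form $a<b$ with $a\in A$ and $b\in B$. We list LEs from bottom to top.

\begin{definition}
An \emph{inversion} of an LE of~$\Q$ is a pair $(a,b)\in A\times B$ in which
$b$ precedes~$a$. We write $\inv(\Q)$ for the largest number of inversions in
an LE of~$\Q$.
\end{definition}

\subsection{From Two Linear Extensions to One}

Let $\Q'$ be a disjoint copy of~$\Q$, with layers $A'$ and~$B'$. The
\emph{double} $D(\Q)$ consists of $\Q$ and~$\Q'$, with all of~$A$ placed
below all of~$B'$ and all of~$A'$ placed below all of~$B$
(see Figure~\ref{fig-double}). It is two-layered, with layers $A\cup A'$ and
$B\cup B'$.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[layer/.style={draw, rounded corners,
    minimum width=1.8cm, minimum height=0.7cm}]
  \node[layer] (A)  at (0,0) {$A$};
  \node[layer] (B)  at (0,2) {$B$};
  \node[layer] (A2) at (4,0) {$A'$};
  \node[layer] (B2) at (4,2) {$B'$};
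  \draw[dashed] (A)  -- node[left]  {$\Q$}  (B);
  \draw[dashed] (A2) -- node[right] {$\Q'$} (B2);
  \draw[very thick] (A)  -- (B2);
  \draw[very thick] (A2) -- (B);
\end{tikzpicture}
\caption{The double of $\Q$. Along a solid line, all relations are present.}
\label{fig-double}
\end{center}
\end{figure}

\begin{lemma}
\label{double}
Every two-layered poset $\Q$ satisfies
\[
  \led(D(\Q)) \;=\; \binom{2|A|}{2}+\binom{2|B|}{2}+2\inv(\Q).
\]
\end{lemma}

\begin{proof}
In an LE of $D(\Q)$, each inversion lies within $\Q$ or within~$\Q'$. The two
kinds cannot occur together, since inversions $(a,b)$ in~$\Q$ and $(a',b')$
in~$\Q'$ would give $b<a<b'<a'<b$ in that LE. Hence an LE of $D(\Q)$ has at
most $\inv(\Q)$ inversions. Now a pair reversed between two LEs either lies
within a layer, or is an inversion of one of the two. This proves the upper
bound.

For the lower bound, take an LE $L$ of~$\Q$ with $\inv(\Q)$ inversions, and
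let $L'$ be its copy on~$\Q'$. Write $L_A,L_B$ and $L'_A,L'_B$ for their
restrictions to the lower and upper layers, and let a bar denote reading a
list backwards. The concatenations
\[
  L_1=\overline{L'_A}\;\,L\;\,\overline{L'_B}
  \qquad\text{and}\qquad
  L_2=\overline{L_A}\;\,L'\;\,\overline{L_B}
\]
are LEs of $D(\Q)$. On the lower layer they read $\overline{L'_A}\,L_A$ and
$\overline{L_A}\,L'_A$, and on the upper layer they read
$L_B\,\overline{L'_B}$ and $L'_B\,\overline{L_B}$. So every pair within a
layer is reversed. Every inversion of~$L$ is reversed too, because $L_2$
lists all of~$A$ before all of~$B$. By symmetry, so is every inversion
of~$L'$.
\end{proof}

\subsection{Inversions and Cuts}

Let $G=(V,E)$ be a simple graph. For $S\subseteq V$, let $\cut(S)$ be the
number of edges with exactly one end in~$S$. Given an ordering of~$V$, let
$S_v$ be the set of vertices preceding~$v$, and put
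\[
  \sigma(G)=\max\,\sum_{v\in V}\cut(S_v),
\]
the maximum being taken over all orderings of~$V$.

We define a two-layered poset $\Q_G$ with lower layer $V$ and upper layer
$V\times V$. The set of elements below $(u,v)$ is $\{u\}$ if $uv\in E$, and
$\{u,v\}$ otherwise.

\begin{lemma}
\label{cuts}
If $G$ has $N$ vertices, then $\inv(\Q_G)=\sum_{i=0}^{N-1} i^2+\sigma(G)$.
\end{lemma}

\begin{proof}
Let $S\subseteq V$. All predecessors of $(u,v)$ lie in~$S$ exactly if
$u,v\in S$, or if $u\in S$, $v\notin S$ and $uv\in E$. Thus exactly
$|S|^2+\cut(S)$ upper elements have all their predecessors in~$S$.

Fix an ordering of~$V$. By this count, in any LE inducing the ordering, each
vertex~$v$ is preceded by at most $|S_v|^2+\cut(S_v)$ upper elements. Equality
holds for all~$v$ at once if we insert every upper element into the gap
following its last predecessor. Now sum over~$v$, noting that $|S_v|$ runs
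through $0,\ldots,N-1$, and maximise over the orderings.
\end{proof}

\subsection{The Reduction}

The problem we are concerned with is the following.

\medskip
\noindent LINEAR EXTENSION DIAMETER\\
Input: A finite poset $\P$ and a natural number $K$\\
Question: Is $\led(\P)\geq K$?
\medskip

We reduce from the next problem, which is proved NP-complete in~\cite{gjs}
under the name Simple Max Cut.

\medskip
\noindent MAX CUT\\
Input: A simple unweighted graph $H$ and a natural number $k$\\
Question: Does $H$ have a vertex set $S$ with $\cut(S)\geq k$?

\begin{theorem}
\label{main}
LINEAR EXTENSION DIAMETER is NP-complete, even for posets of height~$2$.
\end{theorem}

\begin{proof}
Two LEs at distance at least~$K$ can be verified in polynomial time, so the
problem is in NP.

Let $(H,k)$ be an instance of MAX CUT with $n$ vertices. We may assume
$1\leq k\leq |E(H)|$, since otherwise the answer is immediate. Form $G$ by
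adding $nk$ isolated vertices to~$H$, so that $G$ has $N=n(k+1)$ vertices.
The new vertices have no effect on the size of any cut.

Suppose that $H$ has a set $S$ with $\cut(S)\geq k$. List $S$ first, then the
new vertices, and then the rest. Each of the $nk$ new vertices~$v$ has
$\cut(S_v)\geq k$, so $\sigma(G)\geq nk^2$. If there is no such set, then
\[
  \sigma(G)\leq N(k-1)=n(k^2-1)<nk^2.
\]
By Lemmas~\ref{double} and~\ref{cuts}, it follows that $(H,k)$ is a
YES-instance exactly if
\[
  \led(D(\Q_G))\;\geq\;
  \binom{2N}{2}+\binom{2N^2}{2}+2\sum_{i=0}^{N-1}i^2+2nk^2 .
\]
The poset $D(\Q_G)$ has height~2 and $2N+2N^2$ elements. As $k\leq n^2$, both
the poset and the right-hand side can be computed in polynomial time.
\end{proof}

\section{Concluding Remarks}

The height in Theorem~\ref{main} cannot be lowered. A poset of height~1 is an
antichain, and there any LE and its reverse disagree on all pairs.

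The link with Yannakakis's work can be made precise. A bipartite graph is a
\emph{chain graph} if the neighbourhoods on one side are linearly ordered by
inclusion. The pairs in $A\times B$ that are not inversions of a given LE
of~$\Q$ form a chain graph containing the comparability graph of~$\Q$, and
every such chain graph on these two sides arises in this way. So
$|A||B|-\inv(\Q)$ is the least number of edges in a chain graph completion.
Theorem~\ref{main} therefore also follows from Lemma~\ref{double} and the
NP-completeness of that problem~\cite{yannakakis}. We went back to MAX CUT so
that the whole argument is on the page.

What happens if the width is bounded instead of the height? Brightwell and
Massow~\cite{brightwell-massow} expect a polynomial algorithm for every fixed
width. Our posets are very wide, so the reduction says nothing about this
question.

\begin{thebibliography}{9}

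\bibitem{brightwell-keller}
Graham Brightwell and Mitchel~T. Keller.
\newblock The reversal ratio of a poset.
\newblock arXiv:1107.2846.

\bibitem{brightwell-massow}
Graham Brightwell and Mareike Massow.
\newblock Diametral pairs of linear extensions.
\newblock {\em SIAM J. Discrete Math.}, 27(2):634--649, 2013.
\newblock Our description follows the version arXiv:0809.1828.

\bibitem{chan-pak}
Swee~Hong Chan and Igor Pak.
\newblock Linear extensions of finite posets.
\newblock arXiv:2311.02743.

\bibitem{felsner-massow}
Stefan Felsner and Mareike Massow.
\newblock Linear extension diameter of downset lattices of two-dimensional
  posets.
\newblock {\em SIAM J. Discrete Math.}, 25(1):112--129, 2011.

\bibitem{felsner-led}
Stefan Felsner and Klaus Reuter.
\newblock The linear extension diameter of a poset.
\newblock {\em SIAM J. Discrete Math.}, 12(3):360--373, 1999.

\bibitem{gjs}
Michael~R. Garey, David~S. Johnson, and Larry Stockmeyer.
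\newblock Some simplified {NP}-complete graph problems.
\newblock {\em Theoret. Comput. Sci.}, 1(3):237--267, 1976.

\bibitem{yannakakis}
Mihalis Yannakakis.
\newblock Computing the minimum fill-in is {NP}-complete.
\newblock {\em SIAM J. Algebraic Discrete Methods}, 2(1):77--79, 1981.

\end{thebibliography}

\end{document}
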